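\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title{\large\bf A short proof of exponential stabilization in a doubly haptotactic system modeling oncolytic virotherapy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the doubly haptotactic virotherapy model
\begin{equation*}
\left\{
\begin{array}{l}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\mu u(1-u)-uz,\\
v_t=-(u+w)v,\\
w_t=\Delta w-\nabla\cdot(w\nabla v)-w+uz,\\
z_t=D_z\Delta z-z-uz+\beta w
\end{array}
\right.
\end{equation*}
with no-flux conditions in a smooth bounded domain $\Omega\subset\mathbb{R}^N$. For $N=3$, and under a condition linking $\beta$ to the extreme values of $u_0$, Wang and Xu proved that solutions with uniformly small $(v_0,w_0,z_0)$ are global and converge exponentially to $(1,0,0,0)$. We give a short proof of their theorem. It rests on one maximum principle argument and one linear Gronwall inequality, and uses no energy estimates. The proof applies to every $N\ge1$, every positive $u_0$ and the optimal range $0<\beta<2$.
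\end{abstract}

\section{Introduction}

Oncolytic virotherapy treats tumors with viruses that multiply inside cancer cells and destroy them. Its success depends on how the infection spreads through the tissue. To study this, Alzahrani, Eftimie and Trucu \cite{AET} proposed a model for the densities of uninfected cancer cells $u$, extracellular matrix $v$, infected cancer cells $w$ and virus particles $z$. Without renewal of the matrix, and with most coefficients set equal to one, it reads
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\mu u(1-u)-uz, &x\in\Omega,\ t>0,\\
v_t=-(u+w)v,&x\in\Omega,\ t>0,\\
w_t=\Delta w-\nabla\cdot(w\nabla v)-w+uz,&x\in\Omega,\ t>0,\\
z_t=D_z\Delta z-z-uz+\beta w,&x\in\Omega,\ t>0,\\
\partial_\nu u-u\partial_\nu v=\partial_\nu w-w\partial_\nu v=\partial_\nu z=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x),&x\in\Omega.
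\end{array}\right.
\end{equation}
Here $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain with outer normal $\nu$, the parameters $\mu,D_z,\beta$ are positive, and $\beta$ is the virus production rate. Both cell populations move up the gradient of $v$. Since $v$ does not diffuse, the control of this gradient is the main analytical difficulty.

For $N=2$, global classical solvability is due to Tao and Winkler \cite{TW-JDE}, and exponential convergence to $(1,0,0,0)$ for $\beta<1$ to Wang and Xu \cite{WX2}. The planar variant in which only $u$ is haptotactic has also been studied in detail. There, convergence for $\mu>0$ and $\beta<1$ was obtained in \cite{Chen}. For $\mu=0$, the critical role of $\beta=1$ was identified in \cite{TW-EJAM}, and stabilization near suitable constant states, also when $\beta>1$, was proved in \cite{TW-PRSE}.

The three-dimensional problem \eqref{1.1} was treated by Wang and Xu \cite{WX} under the condition
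\begin{equation}\label{1.2}
\beta\max\{1,\|u_0\|_{L^\infty(\Omega)}\}<1+\Big(1+\frac{1}{\min_{\Ob}u_0}\Big)^{-1}.
\end{equation}
Their Theorem 1.1 provides $\varepsilon(\beta,\mu,u_0)>0$ such that nonnegative data in $C^{2+\vartheta}(\Ob)$ with $v_0,w_0,z_0<\varepsilon$ lead to a unique global classical solution. This solution is bounded, with $v$ bounded in $W^{1,5}(\Omega)$. Moreover, $(u,w,z)\to(1,0,0)$ uniformly and $v\to0$ in $W^{1,4}(\Omega)$, at exponential rates. The proof first obtains pointwise bounds by a self-map argument modeled on \cite{TW-PRSE}. Global existence then comes from coupled energy estimates, and convergence of $u$ from an entropy functional followed by a bootstrap through several Lebesgue norms.

The aim of this paper is a simpler proof. We assume throughout that
\begin{equation}\label{1.3}
u_0,v_0,w_0,z_0\in C^2(\Ob)\quad\hbox{are nonnegative},
\end{equation}
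and call a solution on $[0,T)$ classical if its components belong to $C^0(\Ob\times[0,T))\cap C^{2,1}(\Ob\times(0,T))$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$.

\begin{theorem}\label{T1.1}
Let $\Omega\subset\mathbb{R}^N$, $N\ge1$, be a smooth bounded domain, let $D_z>0$, $\mu>0$ and $0<\beta<2$, and let $\min_{\Ob}u_0>0$. There exist $\varepsilon>0$ and $\delta>0$, depending only on $\beta$, $\mu$, $\min u_0$ and $\max u_0$, such that if \eqref{1.3} holds and
\begin{equation}\label{1.4}
\|v_0\|_\infty<\varepsilon,\qquad\|w_0\|_\infty<\varepsilon,\qquad\|z_0\|_\infty<\varepsilon,
\end{equation}
then \eqref{1.1} has a unique global classical solution. This solution is nonnegative, and there is $C>0$ such that for all $t\ge0$,
\begin{equation}\label{1.5}
\|u(t)-1\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|w(t)\|_\infty+\|z(t)\|_\infty\le Ce^{-\delta t}.
\end{equation}
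\end{theorem}

Condition \eqref{1.2} implies $\beta<2$, and \eqref{1.5} implies all the bounds and limits listed above. Hence Theorem \ref{T1.1} contains \cite[Theorem 1.1]{WX}. If \eqref{1.2} is read as allowing $\min u_0=0$, with $1/0=\infty$, that case is covered by Remark \ref{R5.1}. The range $\beta<2$ cannot be enlarged (Remark \ref{R5.2}).

The proof has two steps, both in the variables $a=ue^{-v}$ and $b=we^{-v}$. First, we confine $(a,b,z)$ to a box which shrinks exponentially to $(1,0,0)$ (Lemma \ref{L3.1}). The drift terms vanish at spatial extrema, so this gives the uniform decay of $u-1$, $v$, $w$ and $z$ before anything is known about the size of $\nabla v$. Second, the gradient of a bounded solution of a heat equation with drift grows at most \emph{linearly} with the size of the drift (Lemma \ref{L2.1}). Therefore $\|\nabla v\|_\infty$ obeys a linear Gronwall inequality, whose kernel is integrable because $v$ decays (Lemma \ref{L4.1}). These two steps replace Sections 3--5 of \cite{WX}. For completeness we also prove local well-posedness, which is quoted without proof in \cite{WX}.

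The ingredients have precedents. The change of variables is standard \cite{FFH,FT}. Spatially constant barriers, with a fixed ratio between those for infected cells and virus, are used in \cite{TW-PRSE,WX}, and contracting rectangles are a classical device for reaction-diffusion systems \cite{RS}. Lemma \ref{L2.1} is a scaling estimate of a familiar kind, proved with the time-weighted norms of semilinear parabolic theory (cf.\ \cite[Chapter 7]{Lun}). What differs from \cite{TW-PRSE,WX} is that the barriers for $a$ close in on $1$ from both sides, and that Lemma \ref{L2.1} takes the place of the $L^4$ testing procedure for $\nabla v$ used there and, for a related model, in \cite{FHKLW}.

\section{Preliminaries}

With $a=ue^{-v}$ and $b=we^{-v}$, problem \eqref{1.1} is equivalent to
\begin{equation}\label{2.1}
\left\{\begin{array}{ll}
a_t=\Delta a+\nabla v\cdot\nabla a+f,\quad & f:=a\,[\mu(1-u)-z+(u+w)v],\\
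b_t=\Delta b+\nabla v\cdot\nabla b+g, & g:=az-b+b(u+w)v,\\
z_t=D_z\Delta z+h, & h:=\beta w-(1+u)z,\\
v_t=-(a+b)ve^v,
\end{array}\right.
\end{equation}
with $\partial_\nu a=\partial_\nu b=\partial_\nu z=0$ and the initial values $a_0=u_0e^{-v_0}$, $b_0=w_0e^{-v_0}$, $z_0$, $v_0$. We keep $u=ae^v$ and $w=be^v$ as abbreviations. Differentiating the last equation gives
\begin{equation}\label{2.2}
\partial_t\nabla v=-(u+w)(1+v)\nabla v-ve^v\nabla(a+b).
\end{equation}

Besides the maximum principle, we need only the following textbook facts \cite[Sections 2.2 and 3.1]{Lun}. The Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ is strongly continuous and analytic on $C^0(\Ob)$, and
\begin{equation}\label{2.3}
\|e^{t\Delta}\psi\|_{C^\sigma(\Ob)}\le C(\Omega,T)\,t^{-\frac{\sigma-\alpha}{2}}\|\psi\|_{C^\alpha(\Ob)},\qquad 0<t\le T,
\end{equation}
for $(\alpha,\sigma)=(0,0)$, $(0,1)$, $(0,\frac32)$ and $(\frac12,\frac94)$. The last two pairs serve only to show that the local solution is classical.

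\begin{lemma}\label{L2.1}
There is $C=C(\Omega)>0$ with the following property. Let $A>0$, $R\ge1$ and $t_0<t_1$, and let $\varphi\in C^{2,1}(\Ob\times[t_0,t_1])$ satisfy $\partial_\nu\varphi=0$ on $\partial\Omega$ as well as
\[
|\varphi|\le A,\qquad|\varphi_t-\Delta\varphi|\le R|\nabla\varphi|+A.
\]
Then
\[
\|\nabla\varphi(t_1)\|_\infty\le CA\big((t_1-t_0)^{-1/2}+R\big).
\]
\end{lemma}

\begin{proof}
By \eqref{2.3} there is $k\ge1$ with $\|\nabla e^{t\Delta}\psi\|_\infty\le kt^{-1/2}\|\psi\|_\infty$ for $0<t\le1$. Let $\tau=\min\{t_1-t_0,(2\pi kR)^{-2}\}\le1$, and shift time so that $[t_1-\tau,t_1]$ becomes $[0,\tau]$. Put $P=\max_{0\le t\le\tau}t^{1/2}\|\nabla\varphi(t)\|_\infty$. For $0<t\le\tau$, Duhamel's formula yields
\begin{align*}
t^{1/2}\|\nabla\varphi(t)\|_\infty
&\le kA+kt^{1/2}\int_0^t(t-s)^{-1/2}\big(RPs^{-1/2}+A\big)\,ds\\
&\le 3kA+\pi kR\tau^{1/2}P\le 3kA+\tfrac12P.
\end{align*}
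Thus $P\le6kA$, and the gradient at the final time is at most $6kA\tau^{-1/2}$.
\end{proof}

The local theory follows from the usual contraction argument. It needs neither smallness nor compatibility conditions.

\begin{lemma}\label{L2.2}
Assume \eqref{1.3}. Then \eqref{2.1} has a unique classical solution on a maximal interval $[0,\Tm)$. It is nonnegative, $v\in C^0([0,\Tm);C^1(\Ob))$, and if $\Tm<\infty$, then
\begin{equation}\label{2.4}
\limsup_{t\nearrow\Tm}\big(\|(a,b,z)(t)\|_\infty+\|v(t)\|_{C^1(\Ob)}\big)=\infty.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Write $U=(a,b,z)$, $E(t)=\mathrm{diag}(e^{t\Delta},e^{t\Delta},e^{tD_z\Delta})$ and $H=(\nabla v\cdot\nabla a+f,\nabla v\cdot\nabla b+g,h)$. We solve
\begin{equation}\label{2.5}
U(t)=E(t)U_0+\int_0^tE(t-s)H(s)\,ds,\quad v(t)=v_0-\int_0^t(a+b)ve^v\,ds
\end{equation}
in the Banach space $X_T$ of all $U\in C^0([0,T];C^0)\cap C^0((0,T];C^1)$ and $v\in C^0([0,T];C^1)$ with finite norm
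\[
\sup_{0<t\le T}\big(\|U(t)\|_\infty+t^{1/2}\|\nabla U(t)\|_\infty+\|v(t)\|_{C^1}\big).
\]
On each ball of $X_T$, the quantities $t^{1/2}H(t)\in C^0$ and $t^{1/2}((a+b)ve^v)(t)\in C^1$ are bounded Lipschitz functions of $(U,v)$, uniformly for $t\le T\le1$. By \eqref{2.3}, the integral terms in \eqref{2.5} therefore have norm and Lipschitz constant $O(T^{1/2})$ on that ball. Banach's theorem gives a unique solution for a time depending only on a bound for $\|U_0\|_\infty+\|v_0\|_{C^1}$. Continuation yields $\Tm$ and \eqref{2.4}.

\emph{Regularity and sign.} Let $0<t\le T<\Tm$. If $\Phi(y,s)$ is the smooth local flow of the scalar equation $y'=-ye^y$, then
\begin{equation}\label{2.6}
v(x,t)=\Phi\Big(v_0(x),\int_0^t(a+b)(x,s)\,ds\Big).
\end{equation}
Since $\|H(t)\|_\infty\le Ct^{-1/2}$, we get $\|U(t)\|_{C^{3/2}}\le Ct^{-3/4}$ from \eqref{2.3} and \eqref{2.5}. By \eqref{2.6}, $v$ is then bounded in $C^{3/2}$. Hence $\|H(t)\|_{C^{1/2}}\le Ct^{-3/4}$, and \eqref{2.3} gives $\|U(t)\|_{C^{9/4}}\le Ct^{-7/8}$. By interpolation, $U\in C^0((0,T];C^2)\cap L^1((0,T);C^2)$, and so $v\in C^0([0,T];C^2)$ by \eqref{2.6}. Now \eqref{2.5} can be differentiated in time, and the solution is classical. Clearly $v\ge0$. The equation for $a$ can be read as a linear homogeneous equation with bounded coefficients, so $a\ge0$. In the same way $(b,z)$ solves a linear cooperative system, so $b,z\ge0$ by the maximum principle \cite[Chapter 3]{PW}.

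\emph{Uniqueness.} It suffices to show that an arbitrary classical solution with the same data lies in $X_T$ and satisfies \eqref{2.5} for small $T\le 1$. For $0<\tau<T$ let $R=1+\max_{[\tau,T]}\|\nabla v\|_\infty$. Lemma \ref{L2.1} gives
\[
\|\nabla a(t)\|_\infty+\|\nabla b(t)\|_\infty\le c_1\big((t-\tau)^{-1/2}+R\big),\qquad\tau<t\le T.
\]
Integrating \eqref{2.2} backward from $T$, we find $R\le1+\|\nabla v(T)\|_\infty+c_2+c_2TR$. Here $c_1$ and $c_2$ depend on the solution only through a bound for $|U|+|v|$ near $t=0$. Fix $T$ with $c_2T\le\frac12$ and let $\tau\searrow0$. Then $\nabla v$ is bounded, and $\nabla a$, $\nabla b$, $\partial_t\nabla v$ and $H$ are $O(t^{-1/2})$. Hence \eqref{2.5} holds, $\nabla z=O(t^{-1/2})$ by \eqref{2.3}, and $(U,v)\in X_T$.
\end{proof}

\section{A priori estimates for solutions}

From now on the hypotheses of Theorem \ref{T1.1} are in force. Since $\beta<2$, we can fix $K=K(\beta)\in(1,2/\beta)$. We set
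\begin{equation}\label{3.1}
m=\tfrac13\min\{1,\min u_0\},\quad M=1+\max u_0,\quad
\kappa=\tfrac13\min\{1-\tfrac1K,\,2-\beta K\},
\end{equation}
and, with $\Lambda=2\mu M+1+3(M+K)$,
\begin{equation}\label{3.2}
\eta=\frac1\Lambda\min\Big\{\kappa,\frac\mu4,\frac{\mu(M-1)}2\Big\}<1,\qquad
\delta=\min\Big\{\kappa,\frac m2,\frac{\mu m}4\Big\}.
\end{equation}
The sides of the box are described by $\theta(t)=e^{-\delta t}$ and $\rho(t)=\eta\theta(t)e^{-M\theta(t)/\delta}$. Note that
\begin{equation}\label{3.3}
0<\rho\le\eta\theta,\qquad \rho'/\rho=M\theta-\delta.
\end{equation}
Thus $\rho$ allows the infection to grow while $a$ is still far from $1$. In \eqref{1.4} we take $\varepsilon=\rho(0)$.

\begin{lemma}\label{L3.1}
In $\Ob\times[0,\Tm)$ we have
\begin{equation}\label{3.4}
-(1-m)\theta<a-1<(M-1)\theta,\qquad b<K\rho,\qquad z<\rho
\end{equation}
as well as
\begin{equation}\label{3.5}
m\le a\le M,\qquad v\le\eta\theta.
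\end{equation}
\end{lemma}

\begin{proof}
The inequalities \eqref{3.4} hold at $t=0$, by \eqref{1.4} and $u_0/3<a_0\le u_0$. As long as they hold, so does \eqref{3.5}, because $v_t\le-mv\le-\delta v$.

Suppose that \eqref{3.4} fails for the first time at $t_*\in(0,\Tm)$, with equality at some $x_*\in\Ob$. Up to time $t_*$ we have $v\le1$, so that $e^v-1\le2v\le2\eta\theta$ and $(u+w)v\le3(M+K)\eta\theta$. Using $1-u=(1-a)-a(e^v-1)$, $2\beta K\le\Lambda$ and $\Lambda\eta\le\kappa$, we obtain
\begin{equation}\label{3.6}
\begin{gathered}
|f+\mu a(a-1)|\le\Lambda\eta\theta a,\\
g\le a\rho-(1-\kappa)b,\qquad h\le(\beta K+\kappa)\rho-(1+a)z.
\end{gathered}
\end{equation}

The component that reaches its bound has a spatial extremum at $x_*$. There its gradient vanishes, and its Laplacian is nonpositive at a maximum and nonnegative at a minimum. This is also true if $x_*\in\partial\Omega$. Indeed, the gradient then vanishes by the Neumann condition, and Taylor's formula gives the sign of the Hessian form in all inward directions, hence in all directions. There are three cases, in which everything is evaluated at $(x_*,t_*)$.

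\emph{Case 1: $a$ reaches one of its two bounds.} Since this happens for the first time, $\partial_t(|a-1|/\theta)\ge0$, that is, $a_t/(a-1)\ge-\delta$. On the other hand, $|a-1|\ge\min\{\frac12,M-1\}\theta\ge2\Lambda\eta\theta/\mu$ by \eqref{3.2}. Thus \eqref{2.1} and \eqref{3.6} give
\[
\frac{a_t}{a-1}\le\frac f{a-1}\le-\mu a+\frac{\mu a}2\le-\frac{\mu m}2<-\delta.
\]

\emph{Case 2: $b=K\rho$.} Then $b_t/b\ge\rho'/\rho$. However, \eqref{3.6} and $a\le1+M\theta$ give
\begin{equation}\label{3.7}
\frac{b_t}b\le\frac aK-1+\kappa\le M\theta-2\kappa<\frac{\rho'}\rho.
\end{equation}

\emph{Case 3: $z=\rho$.} Then $z_t/z\ge\rho'/\rho$. However, \eqref{3.6} and $a\ge1-\theta$ give
\begin{equation}\label{3.8}
\frac{z_t}z\le\beta K-1-a+\kappa\le\theta-2\kappa<\frac{\rho'}\rho.
\end{equation}
Each case is contradictory, so no such $t_*$ exists.
\end{proof}

\section{Global solvability}

After Lemma \ref{L3.1}, the only quantity in \eqref{2.4} still to be controlled is $\nabla v$.

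\begin{lemma}\label{L4.1}
We have $\sup_{0\le t<\Tm}\|\nabla v(t)\|_\infty<\infty$.
\end{lemma}

\begin{proof}
The function $R(t)=1+\max_{0\le s\le t}\|\nabla v(s)\|_\infty$ is continuous on $[0,\Tm)$ by Lemma \ref{L2.2}. The sum $\varphi=a+b$ solves
\[
\varphi_t-\Delta\varphi=\nabla v\cdot\nabla\varphi+f+g,\qquad\partial_\nu\varphi=0,
\]
and both $\varphi$ and $f+g$ are bounded in $\Ob\times[0,\Tm)$ by Lemma \ref{L3.1}. Applying Lemma \ref{L2.1} on $[t_0,t]$ and letting $t_0\searrow0$, we find $c_1>0$ such that
\[
\|\nabla(a+b)(t)\|_\infty\le c_1\big(t^{-1/2}+R(t)\big)\qquad\hbox{for all }t\in(0,\Tm).
\]
In \eqref{2.2} we have $(u+w)(1+v)\ge m\ge2\delta$ and $ve^v\le3e^{-\delta t}$. Solving this linear ODE at each $x\in\Ob$ therefore yields
\begin{equation}\label{4.1}
\|\nabla v(t)\|_\infty\le e^{-2\delta t}\|\nabla v_0\|_\infty+3c_1\int_0^te^{-2\delta(t-s)}e^{-\delta s}\big(s^{-1/2}+R(s)\big)\,ds.
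\end{equation}
As $s^{-1/2}e^{-\delta s}$ is integrable on $(0,\infty)$, there is $c_2>0$ with
\[
R(t)\le c_2+3c_1\int_0^te^{-\delta s}R(s)\,ds\qquad\hbox{for all }t\in[0,\Tm).
\]
Gronwall's lemma gives $R(t)\le c_2e^{3c_1/\delta}$.
\end{proof}

\begin{corollary}\label{C4.1}
Problem \eqref{1.1} has a unique global classical solution, and this solution is nonnegative.
\end{corollary}

\begin{proof}
Lemmas \ref{L3.1} and \ref{L4.1} exclude \eqref{2.4}, so $\Tm=\infty$ in Lemma \ref{L2.2}.
\end{proof}

\section{Exponential decay}

It remains to read off the decay rates.

\begin{proof}[\bf Proof of Theorem \ref{T1.1}]
The numbers $\varepsilon$ and $\delta$ of Section 3 depend only on $\beta$, $\mu$, $\min u_0$ and $\max u_0$. Corollary \ref{C4.1} gives existence, uniqueness and nonnegativity. By Lemma \ref{L3.1},
\[
|u-1|\le|a-1|+2Mv\le3Me^{-\delta t},\qquad w\le3Ke^{-\delta t},\qquad v,z\le e^{-\delta t}.
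\]
Finally, since $R$ is bounded, \eqref{4.1} provides $c>0$ such that
\[
\|\nabla v(t)\|_\infty\le ce^{-\delta t}\Big(1+\int_0^te^{-\delta(t-s)}(s^{-1/2}+1)\,ds\Big)\le c\Big(3+\frac2\delta\Big)e^{-\delta t}.
\]
This proves \eqref{1.5}.
\end{proof}

\begin{remark}\label{R5.1}
Let $\min u_0=0$ and $u_0\not\equiv0$, and read \eqref{1.2} as $\beta\max\{1,\|u_0\|_\infty\}<1$. The conclusion of Theorem \ref{T1.1} then remains true, with a rate $\delta$ that may depend on the solution.

To see this, replace the choices of $M$, $K$ and $\kappa$ in Section 3 by
\[
\max\{1,\|u_0\|_\infty\}<M<K<\tfrac1\beta,\qquad\kappa=\tfrac13\min\{1-\tfrac MK,\,1-\beta K\}.
\]
Define $\eta$ by \eqref{3.2}, noting that it does not involve $m$, and let $\varepsilon=\eta$. By continuity and the strong maximum principle, at some small time $t_0>0$ we have $0<a<M$ and $v,b,z<\eta$ in $\Ob$. Take $t_0$ as the initial time, choose $m\in(0,\frac13]$ with $m<\min a(t_0)$, define $\delta$ by \eqref{3.2}, and put $\rho=\eta\theta$. Then \eqref{3.4} and \eqref{3.5} hold initially. The proof of Lemma \ref{L3.1} applies, with \eqref{3.7} and \eqref{3.8} replaced by
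\[
\frac{b_t}b\le\frac MK-1+\kappa<-\delta=\frac{\rho'}\rho
\qquad\hbox{and}\qquad
\frac{z_t}z\le\beta K-1+\kappa<-\delta=\frac{\rho'}\rho.
\]
Section 4 and the proof above are unchanged.
\end{remark}

\begin{remark}\label{R5.2}
If $\beta\ge2$, no nonnegative solution with $w_0+z_0\not\equiv0$ satisfies \eqref{1.5}. Indeed, $y=\int_\Omega(2w+z)$ obeys
\[
y'=(\beta-2)\int_\Omega w+\int_\Omega(u-1)z\ge-\|u-1\|_\infty\,y,
\]
so exponential decay of $u-1$ would keep $y$ bounded away from zero.
\end{remark}

\end{document}
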